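# Existence and Weyl asymptotics of Maxwell Steklov eigenvalues for rough absorbing media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steklov eigenvalues serve as target signatures in electromagnetic inverse scattering, and for absorbing media they stem from nonselfadjoint problems. Halla proved that the modified Maxwell Steklov problem has infinitely many eigenvalues if the permeability is real, a nonresonance condition holds, and either the domain is smooth or the permittivity is normal and piecewise Lipschitz. We treat arbitrary bounded Lipschitz domains and bounded measurable coefficients, allow magnetic losses, and drop the nonresonance condition. Unless the spectrum is the whole plane, the number of eigenvalues of modulus at most $r$ has the exact order $r^2$. If the permeability has real symmetric boundary values, we obtain a Weyl law with an explicit constant. For passive media we also prove completeness. Finally we show that the unmodified problem has two infinite sequences of eigenvalues for absorbing media, and we determine their growth.

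**MSC:** 35P10, 35P20, 35Q61, 35R05, 47A56

**Keywords:** Steklov eigenvalues, Maxwell's equations, nonselfadjoint operators, Weyl law, Lipschitz domains

## 1 Introduction

Changes in a material can be detected by monitoring eigenvalues which are recoverable from scattering data. Steklov eigenvalues were proposed for this purpose in [CCMM], because they require measurements at only one frequency. For Maxwell's equations Camaño, Lackner and Monk [CLM] observed on the ball that the Steklov eigenvalues accumulate both at zero and at infinity, and they introduced a modified problem which restores compactness. Any such method presupposes that eigenvalues exist. For absorbing media the spectral theorem gives no information on this point.

Cogar [C] obtained existence for absorbing media after inserting a smoothing operator into the boundary condition. For the modified problem itself, the strongest result known to us is due to Halla [H3, Theorem 4.8]. By means of a theorem of Keldysh he shows that there are infinitely many eigenvalues, almost all of which lie in any given sector about the positive axis. He makes three assumptions beyond coercivity:

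- the permeability $\mu$ is real and symmetric;
- the domain is $C^\infty$, or it satisfies a topological condition and the permittivity $\epsilon$ is normal and piecewise $W^{1,\infty}$;
- an associated problem of Dirichlet type has only the trivial solution.

Whether the last assumption is necessary is left open in [H3, Remark 3.5 and the end of Section 4]. For the unmodified problem, Fredholm properties are established in [H2] and two infinite sequences of eigenvalues in [H1], the latter in the selfadjoint case.

These works do not determine how many eigenvalues there are. On Lipschitz domains this is delicate even for the scalar selfadjoint Steklov problem. There the Weyl law was proved by Karpukhin, Lagacé and Polterovich [KLP] in two dimensions, and by Rozenblum [R] in all dimensions for coefficients which are continuous at the boundary. For a related static problem for differential forms on smooth manifolds see [GKLP].

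We study the modified problem on a bounded Lipschitz domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$ and outer normal $\nu$:

$$
\operatorname{curl}\mu^{-1}\operatorname{curl}u-\omega^2\epsilon u=0\ \text{ in }\Omega,\qquad
(\mu^{-1}\operatorname{curl}u)_T=\lambda\,\nabla_\Gamma\Delta_\Gamma^{-1}\operatorname{div}_\Gamma(\nu\times u)\ \text{ on }\Gamma .
$$

The subscript $T$ denotes the tangential part, and the problem is understood in the same variational sense as in [H3]. Our main result, Theorem 4.4, dispenses with the second and third assumptions above. It replaces the first by a sector condition which every passive medium satisfies. Unless every complex number is an eigenvalue, the counting function $N(r)$ lies between two positive multiples of $r^2$. If $\mu$ has real symmetric boundary values $\mu_\Gamma$ in an averaged sense, then

$$
N(r)=\frac{r^2}{8\pi}\int_\Gamma\Big((\nu\cdot\mu_\Gamma\nu)\operatorname{tr}\mu_\Gamma-|\mu_\Gamma\nu|^2\Big)\,ds+o(r^2).
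$$

The exceptional case does occur. For passive media it is caused by a finite dimensional subspace, which can be factored out. The stability theory of [H3] is not addressed here.

Section 2 contains two abstract theorems on operator pencils. In Section 3 we prove a Weyl law for an auxiliary scalar problem. Section 4 combines these results for the modified Maxwell problem, and Section 5 treats the unmodified one.

## 2 Notation and framework

We write $f\asymp g$ if $cg\le f\le Cg$ for large arguments, and $f\sim g$ if $f/g\to1$. The trace norm and the Hilbert–Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $s_j$ denotes singular values.

For nonnegative Hermitian forms $q,d$ let $n(r;q,d)$ be the largest dimension of a subspace on which $d-rq$ is negative definite. It is also the smallest codimension of a subspace on which $rq\le d$. Passing to a subspace of finite codimension, or changing the forms by forms of finite rank, alters it by $O(1)$.

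We use the standard theory of holomorphic Fredholm operator functions [GGK, Chapter XI]. If such a function $A(\cdot)$ on a connected open set is invertible at one point, then its spectrum is discrete and consists of eigenvalues of finite algebraic multiplicity. The multiplicity of $\lambda_0$ equals, for all large $l$, the dimension of the space of Taylor polynomials $x(\cdot)$ of degree less than $l$ with

$$A(\lambda)x(\lambda)\equiv0\mod(\lambda-\lambda_0)^l.\tag{2.1}$$

It is unchanged by invertible holomorphic factors, and for matrices it is the order of the zero of $\det A$. Throughout, $N(r)$ is the number of eigenvalues with $1\le|\lambda|\le r$, counted with algebraic multiplicity.

We need two classical results.

**Theorem 2.1** ([Hö, Theorem 4.1.9]). *Let a sequence of subharmonic functions on a connected open set be locally uniformly bounded above. Then it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.*

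**Theorem 2.2** ([DS, Theorem XI.9.29]). *Let $L$ belong to the Schatten class of order $p$. Let finitely many rays from the origin divide $\mathbb C$ into angles smaller than $\pi/p$, and let $(I-\zeta L)^{-1}$ be bounded as $\zeta\to\infty$ along each of them. Then the closed span of the generalized eigenvectors of $L$ for nonzero eigenvalues contains $\operatorname{ran}L$.*

A sector $\Sigma=\{\rho e^{i\varphi}:\rho\ge0,\ \alpha\le\varphi\le\beta\}$ is called *admissible* if $\alpha\le0\le\beta$ and $\beta-\alpha<\pi/2$. The half line $[0,\infty)$ is admissible. For small $\delta>0$ let $\Sigma_\delta$ be the sector with angles $\alpha-\delta$ and $\beta+\delta$.

**Assumption 2.3.** Let $J,T,T_1,K$ be bounded operators on a separable Hilbert space $X$ with the following properties.

- There are $c_0\in(0,1]$ and an admissible sector $\Sigma$ with $\operatorname{Re}\langle Jx,x\rangle\ge c_0\|x\|^2$ and $\langle Jx,x\rangle\in\Sigma$ for all $x$.
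- $T$ and $T_1$ are compact.
- $K\ge0$ is compact, and its positive eigenvalues $k_1\ge k_2\ge\dots$ satisfy $k_j\asymp j^{-1/2}$.

Let $e_j$ be corresponding orthonormal eigenvectors of $K$, and set

$$A(\lambda):=J-T-\lambda^{-1}T_1-\lambda K,\qquad\lambda\ne0 .$$

These operators are Fredholm of index zero. The term $T_1$ is needed only in Section 5. Numerical ranges give

$$\|(J-\lambda K)^{-1}\|\le c_0^{-1}\quad(\operatorname{Re}\lambda\le0),\qquad \|(J-\lambda K)^{-1}\|\le(c_0\sin\delta)^{-1}\quad(\lambda\notin\Sigma_\delta).\tag{2.2}$$

For injective $K$, the preservation of eigenvalue asymptotics under compact perturbations goes back to Keldysh and to Markus and Matsaev, see [M]. Two-sided bounds for sectorial operators are due to Boimatov [B] and to Agranovich and Markus [AM]. In the next theorem $K$ may have a kernel, and the compression of $J-T$ to this kernel need not be invertible. The comparison of logarithms of determinants as subharmonic functions is a known technique, see e.g. [HS].

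**Theorem 2.4.** *Let Assumption 2.3 hold and let $A(\lambda)$ be injective for some $\lambda\neq0$.*

1. *We have $N(r)\asymp r^2$. For each $\delta>0$ only $o(r^2)$ of these eigenvalues lie outside $\Sigma_\delta$.*
2. *Suppose that there is an operator $0\le E\le I/2$ with $\|(J-I)x\|^2\le C\langle Ex,x\rangle$ for all $x$. Suppose that $jk_j^2\to W$ and $j\tilde k_j^2\to W$, where $\tilde k_1\ge\tilde k_2\ge\dots$ are the positive eigenvalues of $(I-E)^{-1}K$. Then $N(r)\sim Wr^2$, and for each $\delta>0$ only $o(r^2)$ of these eigenvalues satisfy $|\arg\lambda|\ge\delta$.*

*Proof.* The spectrum is discrete in $\mathbb C\setminus\{0\}$. Fix $R$ with $\|T_1\|/R\le c_0/4$.

*Step 1: a resolvent bound at one point of each scale.* Choose $F_2\colon X\to\mathbb C^l$ and $F_1\colon\mathbb C^l\to X$ with $\|T-F_1F_2\|\le c_0/4$. On the half plane $\mathbb H=\{\operatorname{Re}\lambda<-R\}$ the operator $B(\lambda)=A(\lambda)+F_1F_2$ satisfies $\|B^{-1}\|\le2/c_0$. Hence $h=\det(I-F_2B^{-1}F_1)$ is bounded and holomorphic on $\mathbb H$. It vanishes exactly at the eigenvalues, and elsewhere

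$$A^{-1}=B^{-1}+B^{-1}F_1(I-F_2B^{-1}F_1)^{-1}F_2B^{-1}.$$

The last term has rank at most $l$ and norm at most $C/|h|$.

Let $g_r(\lambda)=\log|(\lambda+R-r)/(\lambda+R+r)|$, a Green function of $\mathbb H$. The set $\mathbb D_r=\{g_r\ge\log3\}$ is the disc with diameter $[-R-2r,-R-r/2]$. For the subharmonic function $p=\log(|h|/\sup|h|)\le0$ the maximum principle gives

$$p\le(\max\nolimits_{\mathbb D_r}p)\,g_r/\log3\quad\text{on }\mathbb H\setminus\mathbb D_r .$$

At a fixed point with $h\ne0$ we have $g_r\ge c/r$ for large $r$, so $\max_{\mathbb D_r}p\ge-Cr$. Thus for every large $r$ there is $z_r$ with $|z_r+5/4|\le1$ and

$$A(rz_r)^{-1}=B(rz_r)^{-1}+F_r',\qquad\operatorname{rank}F_r'\le l,\qquad\|F_r'\|\le e^{Cr}.\tag{2.3}$$

*Step 2: reduction to matrices.* Fix an orthonormal basis of $\ker K$. Let $P=P_r$ be the orthogonal projection onto the span of its first $\lfloor r\rfloor$ vectors (all of them if there are fewer) and of the $e_j$ with $12rk_j>c_0$. Let $Q=I-P$. Then $P$ commutes with $K$, and

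$$\operatorname{rank}P\asymp r^2,\qquad\operatorname{tr}(rKP)=O(r^2),\qquad\|rzKQ\|\le c_0/4\quad(|z|\le3).$$

Since $P\to I$ strongly, $\|T-PTP\|\to0$.

For an operator $H$ let $\mathcal S(H)=PHP-PHQ(QHQ)^{-1}QHP$ be its Schur complement on $\operatorname{ran}P$. If $H$ is invertible, then $\mathcal S(H)^{-1}=PH^{-1}P$. For large $r$ we define

$$M_r(z)=\mathcal S(A(rz))\quad(R/r<|z|<3),\qquad M^0_r(z)=\mathcal S(J-rzK)\quad(|z|<3).$$

In both cases the block on $\operatorname{ran}Q$ has an inverse of norm at most $4/c_0$. Hence both matrices are holomorphic and equal $-rzKP$ plus a uniformly bounded matrix. The zeros of $\det M_r$ are the eigenvalues of $A(\cdot)$ divided by $r$, with the same multiplicities. By Hadamard's inequality in an eigenbasis of $K$, the subharmonic functions

$$v_r=r^{-2}\log|\det M_r|,\qquad v^0_r=r^{-2}\log|\det M_r^0|$$

are bounded above by a constant independent of $r$ and $z$.

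Let $U=\{0<|z|<3\}$. We have $M_r-M_r^0=-PTP+o(1)$ in norm, locally uniformly on $U$. Moreover $\|PTP\|_1\le\sum_{j\le\operatorname{rank}P}s_j(T)=o(r^2)$. Together with (2.2) this gives, locally uniformly on $U\setminus\Sigma$,

$$\|M_r-M^0_r\|=O(1),\qquad\|M_r-M_r^0\|_1=o(r^2),\qquad\|(M_r^0)^{-1}\|=O(1).\tag{2.4}$$

*Step 3: limits and the upper bound.* By (2.4) the functions $v_r^0$ are harmonic and locally uniformly bounded on $U\setminus\Sigma$. The inequality $|\det(I+H)|\le\prod_j(1+s_j(H))$ yields $v_r\le v_r^0+o(1)$ there, locally uniformly.

At $z_r$, (2.3) and (2.4) give $M_r^{-1}M_r^0=I+H_1+H_2$ with

$$\|H_1\|_1=o(r^2),\qquad\operatorname{rank}H_2\le l,\qquad\|H_1+H_2\|\le e^{Cr}.$$

Since $s_{j+l}(H_1+H_2)\le s_j(H_1)$, it follows that $v_r^0(z_r)\le v_r(z_r)+o(1)$.

By Theorem 2.1 and a diagonal argument, every sequence $r\to\infty$ therefore has a subsequence along which

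- $z_r\to z_*\in U\setminus\Sigma$,
- $v_r^0\to v^0$ with all derivatives, locally uniformly on $U\setminus\Sigma$,
- $v_r\to v$ in $L^1_{\rm loc}(U)$, with $v$ subharmonic.

We have $v\le v^0$ on $U\setminus\Sigma$. The sub-mean value inequality gives $v(z_*)\ge\limsup v_r(z_r)\ge v^0(z_*)$. As $U\setminus\Sigma$ is connected, the maximum principle shows that

$$v=v^0\quad\text{on }U\setminus\Sigma.\tag{2.5}$$

The measures $\pi_r=(2\pi)^{-1}\Delta v_r=r^{-2}\sum_\lambda\delta_{\lambda/r}$ converge vaguely on $U$ to $(2\pi)^{-1}\Delta v$, which is supported in $\Sigma$. The initial sequence was arbitrary. Hence the $\pi_r$-mass of $\{1/2\le|z|\le1\}$ stays bounded as $r\to\infty$, and the part of it outside $\Sigma_\delta$ tends to zero. Summation over dyadic annuli proves $N(r)=O(r^2)$ and the claim on $\Sigma_\delta$.

*Step 4: the lower bound.* Suppose that $N(r)/r^2\to0$ along a sequence, and pass to a subsequence as above. Then $v$ is harmonic and bounded above on $0<|z|<1$. By Bôcher's theorem it is the sum of a multiple of $\log|z|$ and a function harmonic on the disc.

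Let $\vartheta=(\alpha+\beta)/2$ and $\tau=\tan((\beta-\alpha)/2)<1$. By (2.2) and (2.5), $f(t)=v(-te^{i\vartheta})$ is bounded below on $(0,1)$. So the logarithm is absent, and $f''$ is bounded on $(0,1/2)$. We derive a contradiction to this.

Put $\kappa=rKP$ and $L(t)=e^{-i\vartheta}M_r^0(-te^{i\vartheta})=G(t)+t\kappa$. By Cauchy's estimates and (2.2), the matrices $G,G',G'',L^{-1}$ are bounded uniformly in $r$ and $t\in[0,1]$. With $Y=\kappa^{1/2}L^{-1}\kappa^{1/2}$ we get

$$(\log\det L)''=\operatorname{tr}(L^{-1}G'')-\operatorname{tr}\big[(L^{-1}(G'+\kappa))^2\big]=-\operatorname{tr}Y^2+O(r^2).$$

Since $L^{-1}=P(e^{-i\vartheta}J+trK)^{-1}P$, the numerical ranges of $L^{-1}$, $L$ and $Y$ lie in $\{|\operatorname{Im}z|\le\tau\operatorname{Re}z\}$. Write $Y=Y_1+iY_2$ with Hermitian $Y_1,Y_2$. The matrices $\tau Y_1\pm Y_2$ are nonnegative, so the trace of their product is nonnegative. Consequently

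$$\operatorname{Re}\operatorname{tr}Y^2=\operatorname{tr}Y_1^2-\operatorname{tr}Y_2^2\ge(1-\tau^2)\operatorname{tr}Y_1^2 .$$

There is $c_1>0$ such that $e_j\in\operatorname{ran}P$ for $j\le c_1r^2$. For such $j$ and $x=L^{-1}e_j$, the Cauchy–Schwarz inequality for sectorial forms gives

$$1=|\langle Lx,e_j\rangle|^2\le(1+\tau)^2\operatorname{Re}\langle L^{-1}e_j,e_j\rangle\,(C+trk_j).$$

Thus $\langle Y_1e_j,e_j\rangle\ge cr/(\sqrt j+tr)$. Using (2.5) and the convergence of the derivatives of $v_r^0$, we obtain

$$-f''(t)\ge c\lim_{r\to\infty}\sum_{j\le c_1r^2}\frac1{j+t^2r^2}-C=c\log(1+c_1t^{-2})-C .$$

The right side is unbounded as $t\to0$. This contradiction proves the first claim.

*Step 5: the asymptotics.* The $\tilde k_j$ are the positive eigenvalues of $K^{1/2}(I-E)^{-1}K^{1/2}\ge K+K^{1/2}EK^{1/2}$. By Ky Fan's maximum principle

$$k_n\sum_{j\le n}\langle Ee_j,e_j\rangle\le\sum_{j\le n}(\tilde k_j-k_j)=o(\sqrt n).$$

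Hence $\sum_{j\le n}\|(J-I)e_j\|^2=o(n)$. It follows that $\|(J-I)P\|_2=o(r)$, and so $\|(J-I)P\|_1=o(r^2)$. As $QJP=Q(J-I)P$, the difference $M_r^0(z)-(P-rzKP)$ has norm $O(1)$ and trace norm $o(r^2)$.

Therefore (2.4) and Step 3 remain valid with $M_r^0$ replaced by $P-rzKP$ and $\Sigma$ by $[0,\infty)$. Along a further subsequence the new functions $v_r^0$ converge in $L^1_{\rm loc}(U)$. By (2.5) their limit equals $v$ almost everywhere. Thus $\pi_r$ has the same vague limit on $U$ as $r^{-2}\sum_j\delta_{1/(rk_j)}$, namely $2Wx\,dx$ on $(0,3)$. This limit does not depend on the subsequence. Since $N(\eta r)\le C\eta^2r^2$ for $\eta>0$, the second claim follows. ∎

Now let $T_1=0$ and $A=J-T$, and define

$$\mathcal X=\{x:Ax\perp\ker K\},\qquad D=\mathcal X\cap\ker K,\qquad D_0=\ker A\cap\ker K .$$

All generalized eigenvectors lie in $\mathcal X$. For $D=\{0\}$ the reduction in the next proof is the one of [H3, Theorems 3.3 and 4.8]. Dissipativity allows us to carry it out for $D\ne\{0\}$ too.

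**Theorem 2.5.** *Let Assumption 2.3 hold with $T_1=0$. Suppose that $D=\{0\}$, or that $\operatorname{Im}\langle Ax,x\rangle\le0$ for all $x$. Then $\dim D<\infty$, and $D_0$ reduces $A$ and $K$. For each $\delta>0$ the restriction of $A(\lambda)$ to $D_0^\perp$ is invertible for all large $\lambda\notin\Sigma_\delta$. Its generalized eigenvectors together with $D$ span a dense subspace of $\mathcal X$.*

*Proof.* Every compression of $A$ is Fredholm of index zero, so $\dim D<\infty$. For $d\in D$ we have $\langle Ad,d\rangle=0$. If $\operatorname{Im}A\le0$, this implies $(\operatorname{Im}A)d=0$. In both cases

$$Ad=A^*d\quad\text{for all }d\in D.\tag{2.6}$$

Hence $D_0$ reduces $A$ and $K$. After compressing all operators to $D_0^\perp$ we may assume $D_0=\{0\}$.

Let $X_1=(\ker K)^\perp$ and $X_2=\ker K\ominus D$, and let $P_2$ be the orthogonal projection onto $X_2$. The operator $A$ maps $D$ injectively into $X_1$. By (2.6) the compression $A_{22}$ of $A$ to $X_2$ is injective, and hence invertible. Put

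$$Y=X_1\ominus AD,\qquad\iota y=y-A_{22}^{-1}P_2Ay\quad(y\in Y).$$

By (2.6), $Ax\perp D$ if and only if $x\perp AD$. Therefore $\mathcal X=\iota Y\oplus D$. On $Y$ consider

$$\hat A(\lambda)=\iota^*A(\lambda)\iota=\hat J-\hat T-\lambda\hat K .$$

For $x=\iota y+d$ the vector $A(\lambda)x$ lies in $X_1=Y\oplus AD$. Its $Y$-component is $\hat A(\lambda)y$, and its $AD$-component takes any prescribed value for exactly one $d$. It follows that $A(\lambda)$ is injective whenever $\hat A(\lambda)$ is. It also follows inductively that each Jordan chain $(y_i)$ of $\hat A(\cdot)$ lifts to a Jordan chain $(\iota y_i+d_i)$ of $A(\cdot)$.

The pair $\hat J,\hat K$ satisfies (2.2). The operator $\hat K$ is injective, has dense range, and lies in each Schatten class of order $p>2$. With $\hat R=(\hat J-\lambda\hat K)^{-1}$ we have $\hat R\hat K=\lambda^{-1}(\hat R\hat J-I)$. So $\hat R\to0$ strongly as $\lambda\to\infty$ outside $\Sigma_\delta$, and $\|\hat R\hat T\|\to0$. Thus $\hat A(\lambda)^{-1}$ exists and is uniformly bounded for large $\lambda\notin\Sigma_\delta$.

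Fix such a point $\lambda_0$ and let $L=\hat A(\lambda_0)^{-1}\hat K$. Then $(I-\zeta L)^{-1}=\hat A(\lambda_0+\zeta)^{-1}\hat A(\lambda_0)$. Since $\beta-\alpha<\pi/2$, Theorem 2.2 applies with $p$ close to $2$ and small $\delta$. The range of $L$ is dense, so the generalized eigenvectors of $\hat A(\cdot)$ are complete in $Y$. Lifting them finishes the proof. ∎

## 3 Asymptotics of an auxiliary scalar eigenvalue problem

From now on $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain of arbitrary topology. We call $m\in L^\infty(\Omega)^{3\times3}$ *coercive* if $\operatorname{Re}\xi^*m\xi\ge c|\xi|^2$ almost everywhere for all $\xi\in\mathbb C^3$, with some $c>0$. Then $m^{-1}$ is coercive too. We say that $m$ *has boundary values* $m_\Gamma$ if

$$\lim_{\rho\to0}\rho^{-3}\int_{\Omega\cap B_\rho(x)}|m-m_\Gamma(x)|=0\quad\text{for almost every }x\in\Gamma.\tag{3.1}$$

This holds if $m$ is continuous at $\Gamma$. It also holds if $m$ has bounded variation near $\Gamma$ [EG, Section 5.3], which includes coefficients that are piecewise $W^{1,\infty}$ on a Lipschitz partition. For real symmetric $m_\Gamma$ let

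$$W(m):=\frac1{8\pi}\int_\Gamma\Big((\nu\cdot m_\Gamma\nu)\operatorname{tr}m_\Gamma-|m_\Gamma\nu|^2\Big)\,ds.\tag{3.2}$$

In this section $m$ is real, symmetric and coercive. For $\phi\in H^1(\Gamma)$ define

$$q(\phi)=\min_{\Phi\in H^1(\Omega),\ \Phi|_\Gamma=\phi}\int_\Omega m\nabla\Phi\cdot\nabla\bar\Phi,\qquad d(\phi)=\int_\Gamma|\nabla_\Gamma\phi|^2ds,$$

and let $n_m(r)=n(r;q,d)$. These forms describe the problem $-\Delta_\Gamma\phi=\lambda\Lambda_m\phi$, where $\Lambda_m$ is the Dirichlet-to-Neumann map. In contrast to the scalar Steklov problem, both sides are operators of positive order with rough coefficients. Following Rozenblum [R], who builds on ideas of Birman and Solomyak, we remove the roughness of $\Gamma$ by a change of variables and approximate the resulting coefficients in an integral norm. Our approximants are constant on small patches, so the errors can be estimated by Fourier series.

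A *periodic model* consists of a torus $\mathbb T=(\mathbb R/\ell\mathbb Z)^2$ and real symmetric coercive matrix functions $a$ on $\mathbb T\times(0,\infty)$ and $g$ on $\mathbb T$, of sizes $3$ and $2$. Its forms on $H^1(\mathbb T)$ are

$$q(\phi)=\min_{\nabla\Phi\in L^2,\ \Phi(\cdot,0)=\phi}\int_{\mathbb T\times(0,\infty)}a\nabla\Phi\cdot\nabla\bar\Phi,\qquad d(\phi)=\int_{\mathbb T}g\nabla\phi\cdot\nabla\bar\phi .$$

**Lemma 3.1.** *Let $F\subset\Gamma$ be closed. Let $n_F(r)$ be the function $n(r;q,\|\cdot\|_{H^1}^2)$ for the space of functions supported in $F$. Then $\limsup r^{-2}n_F(r)\le C|F|$ with $C$ independent of $F$. The same holds for a periodic model.*

*Proof.* The trace theorem and interpolation give $q(\phi)\le C\|\phi\|_{L^2}\|\phi\|_{H^1}$. In finitely many fixed charts, cover $F$ by squares of a grid of mesh $h$ which meet $F$. Since $F$ is closed, at most $Ch^{-2}(|F|+o(1))$ squares are needed as $h\to0$. If $\phi$ is supported in $F$ and has mean zero on each square, Poincaré's inequality gives $\|\phi\|_{L^2}\le Ch\|\phi\|_{H^1}$. Take $h=c/r$ with small $c$. ∎

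Consider constant matrices $a_0,g_0$. For $k\in\mathbb R^2$ put $\hat k=(k,0)$, $\hat e=(0,0,1)$ and

$$b(k)=\big((a_0\hat e\cdot\hat e)(a_0\hat k\cdot\hat k)-(a_0\hat e\cdot\hat k)^2\big)^{1/2},\qquad w(a_0,g_0)=\frac{|\{k:g_0k\cdot k<b(k)\}|}{4\pi^2}.$$

The minimizing extension of $e^{ik\cdot y}$ is $e^{ik\cdot y-\zeta t}$ with $\zeta=(b(k)+i\,a_0\hat e\cdot\hat k)/(a_0\hat e\cdot\hat e)$. Its outward conormal derivative at $t=0$ is $b(k)e^{ik\cdot y}$. So the exponentials diagonalize the forms $q_0,d_0$ of this model, with quotients $b(k)/(g_0k\cdot k)$. Counting lattice points gives

$$n_0(r):=n(r;q_0,d_0)\sim\ell^2w(a_0,g_0)r^2.\tag{3.3}$$

**Lemma 3.2.** *For $\Lambda\ge1$ and $\eta>0$ there is $\tau>0$ with the following property. Let $a,g$ and the constant matrices $a_0,g_0$ have their eigenvalues in $[\Lambda^{-1},\Lambda]$, and let*

$$\int_{\mathbb T}|g-g_0|\le\tau\ell^2,\qquad\limsup_{h\to0}\frac1h\int_0^h\!\!\int_{\mathbb T}|a-a_0|\le\tau\ell^2 .$$

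*Then $\limsup_{r\to\infty}|r^{-2}n(r;q,d)-\ell^2w(a_0,g_0)|\le\eta\ell^2$.*

*Proof.* By scaling we may take $\ell=1$, and we may restrict to functions with mean zero. Constants depend only on $\Lambda$. Let $\sigma>0$ be small and $\tau=\sigma^7$. The functions $\phi_k=(g_0k\cdot k)^{-1/2}e^{ik\cdot y}$, $k\in2\pi\mathbb Z^2\setminus\{0\}$, are $d_0$-orthonormal. Let $V_1$ be the span of those with $|k|\le r/\sigma^2$, and $V_2$ the closed span of the others.

Denote by $\Phi^0$ and $\Phi$ the minimizers for $q_0(\phi)$ and $q(\phi)$. Their Euler–Lagrange equations give

$$q(\phi)-q_0(\phi)=\int(a-a_0)\nabla\Phi^0\cdot\nabla\bar\Phi.\tag{3.4}$$

Introduce the error form

$$\mathcal E(\phi)=\|(g-g_0)\nabla\phi\|_{L^2}^2+r\|(a-a_0)\nabla\Phi^0\|_{L^2}^2 .$$

We have $|\nabla\phi_k|\le C$ and $|\nabla\Phi_k^0|\le Ce^{-c|k|t}$. An integration by parts in $t$ yields $\mathcal E(\phi_k)\le C\tau+Cr(\tau+o(1))/|k|$, where $o(1)$ refers to $|k|\to\infty$. For large $r$ the trace of $\mathcal E$ on $V_1$ is therefore at most $C\tau\sigma^{-4}r^2$. Hence $\mathcal E\le\sigma^2d_0$ on a subspace $V_1'\subset V_1$ of codimension at most $C\sigma r^2$.

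Let $\phi=\phi'+\phi''$ with $\phi'\in V_1'$ and $\phi''\in V_2$. From $d_0(\phi',\phi'')=0$, (3.4) and $q\le Cq_0$ we obtain

$$
\begin{aligned}
|d(\phi')-d_0(\phi')|+|d(\phi',\phi'')|&\le C\sigma d_0(\phi),\\
r|q(\phi')-q_0(\phi')|&\le C\sigma\big(d_0(\phi')+rq_0(\phi')\big),\\
rq(\phi'')&\le C\sigma^2d_0(\phi'').
\end{aligned}
$$

Since $q(\phi)\le(1+\sigma)q(\phi')+2\sigma^{-1}q(\phi'')$, these estimates imply

$$
\begin{aligned}
(d-rq)(\phi)&\ge(1-C\sigma)d_0(\phi')-(1+C\sigma)rq_0(\phi')+(c-C\sigma)d_0(\phi''),\\
(d-rq)(\phi')&\le(1+C\sigma)d_0(\phi')-(1-C\sigma)rq_0(\phi').
\end{aligned}
$$

For small $\sigma$ all $\phi_k$ with $rq_0(\phi_k)>1$ belong to $V_1$. It follows that

$$n_0((1-C\sigma)r)-C\sigma r^2\le n(r;q,d)\le n_0((1+C\sigma)r)+C\sigma r^2 .$$

Now use (3.3) and choose $\sigma$ small in terms of $\eta$ and $\Lambda$. ∎

**Theorem 3.3.** *Let $m$ be real, symmetric and coercive. Then $n_m(r)\asymp r^2$. If $m$ has boundary values, then $n_m(r)\sim W(m)r^2$.*

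*Proof.* The first claim follows from the second, by comparing $m$ with multiples of the identity. So let $m$ have boundary values.

*Step 1: charts.* Fix a finite atlas in which, after rotations, $\Omega$ is parametrized by $\Psi(y,t)=(y,\psi(y)+t)$, $t>0$, with Lipschitz $\psi$. Let $\varrho=(1+|\nabla\psi|^2)^{1/2}$. In these coordinates the two energies have the coefficients

$$a=D\Psi^{-1}(m\circ\Psi)D\Psi^{-\top},\qquad g=\varrho\,(I+\nabla\psi\nabla\psi^\top)^{-1}.$$

Their eigenvalues lie in a fixed interval $[\Lambda^{-1},\Lambda]$, and $D\Psi$ does not depend on $t$. Define $a_\Gamma(y)$ like $a$, with $m_\Gamma(\Psi(y,0))$ in place of $m\circ\Psi$. For each closed square $Q$ in a chart,

$$\lim_{h\to0}\frac1h\int_0^h\!\!\int_Q|a(y,t)-a_\Gamma(y)|\,dy\,dt=0.\tag{3.5}$$

To see this, insert $m_\Gamma(\Psi(y',0))$ between $m(\Psi(y,t))$ and $m_\Gamma(\Psi(y,0))$, and average over $|y'-y|<h$. The first resulting term tends to zero by (3.1) and dominated convergence. The second does so by the continuity of translations in $L^1$.

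Next we compute $w(a_\Gamma,g)$. Let $\xi$ be the tangential part of $\hat k$. Then $g k\cdot k=\varrho|\xi|^2$ and $dk=\varrho\,d\xi$. Also $D\Psi^{-\top}\hat k=\hat k$ and $D\Psi^{-\top}\hat e=-\varrho\nu$. Since $b(k)^2$ is a Gram determinant, $b(k)=\varrho\,b_\Gamma(\xi)$ with

$$b_\Gamma(\xi)^2=(m_\Gamma\nu\cdot\nu)(m_\Gamma\xi\cdot\xi)-(m_\Gamma\nu\cdot\xi)^2 .$$

Polar coordinates in the tangent plane give

$$w(a_\Gamma,g)=\frac{\varrho}{8\pi^2}\int_{|\xi|=1}b_\Gamma(\xi)^2=\frac{\varrho}{8\pi}\Big((\nu\cdot m_\Gamma\nu)\operatorname{tr}m_\Gamma-|m_\Gamma\nu|^2\Big).\tag{3.6}$$

As $ds=\varrho\,dy$, this is the density in (3.2).

*Step 2: periodic models.* Let $\eta\in(0,1)$ and take $\tau\le\eta$ from Lemma 3.2. By Lebesgue's differentiation theorem and Vitali's covering theorem there are finitely many open squares $Q_i$ in the charts, with centers $y_i$ and sides $\ell_i$, such that

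- the closed patches $\Psi_i(\overline{Q_i}\times\{0\})$ are disjoint and cover $\Gamma$ up to measure $\eta^5$;
- on $Q_i$ the mean deviations of $g$, $a_\Gamma$ and $w(a_\Gamma,g)$ from their values at $y_i$ are at most $\tau$.

For small $h_0$ the sets $\Psi_i(Q_i\times[0,h_0))$ are disjoint and relatively open in $\overline\Omega$. Let $O$ be their union. Turn $Q_i$ into a torus $\mathbb T_i$, keep $g$, keep $a$ for $t<h_0$, and set $a=a_\Gamma(y_i)$ for $t\ge h_0$. Let $q',d'$ be the direct sums of the forms of these models, and $n'(r)=n(r;q',d')$. Lemma 3.2, (3.5), (3.6) and $\sum\ell_i^2\le|\Gamma|$ give

$$\limsup_{r\to\infty}|r^{-2}n'(r)-W(m)|\le C\eta\tag{3.7}$$

with $C$ independent of $\eta$.

*Step 3: comparison.* We regard $O$ as a subset both of $\overline\Omega$ and of $\bigcup_i\mathbb T_i\times[0,\infty)$. On $O$ the energy densities agree. Take a Lipschitz function $0\le\chi\le1$ with compact support in $O\cap\Gamma$, such that $F=\operatorname{supp}(1-\chi)\subset\Gamma$ has measure at most $2\eta^5$. Take a Lipschitz function $0\le\tilde\chi\le1$ with compact support in $O$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$.

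For $\phi\in H^1(\Gamma)$ let $\Phi'$ be the minimizer for $q'(\chi\phi)$. It depends linearly on $\phi$, and $\tilde\chi\Phi'$ extends $\chi\phi$ to $\Omega$. By Rellich's theorem, for each $\sigma>0$ there is a subspace of finite codimension on which

$$\|\phi\|_{L^2(\Gamma)}\le\sigma\|\nabla_\Gamma\phi\|_{L^2(\Gamma)},\qquad\|\Phi'\|_{L^2(O)}\le\sigma\|\nabla\Phi'\|_{L^2(O)} .$$

For sufficiently small $\sigma$, independent of $r$, the product rule gives on this subspace

$$q(\chi\phi)\le(1+\eta)^2q'(\chi\phi),\qquad d'(\chi\phi)\le(1+\eta)^2d(\phi),\qquad\|(1-\chi)\phi\|_{H^1}^2\le4d(\phi).$$

By $n'(r)+n_F(r/\eta^2)$ further linear conditions we ensure that

$$rq'(\chi\phi)\le d'(\chi\phi),\qquad rq((1-\chi)\phi)\le\eta^2\|(1-\chi)\phi\|_{H^1}^2 .$$

The triangle inequality for $q^{1/2}$ then yields $rq(\phi)\le(1+5\eta)^2d(\phi)$. By Lemma 3.1,

$$n_m\big(r/(1+5\eta)^2\big)\le n'(r)+C\eta^{-4}|F|r^2+o(r^2)\le n'(r)+2C\eta r^2+o(r^2).$$

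The same argument applies with the roles of $\Omega$ and the models exchanged. The constant of Lemma 3.1 may now depend on the models, but not on $\chi$. Since $O$ covers the tori up to a null set, we can choose $\chi$ such that $\operatorname{supp}(1-\chi)$ has arbitrarily small measure in the tori. Therefore

$$n'\big(r/(1+5\eta)^2\big)\le n_m(r)+\eta r^2+o(r^2).$$

Combine both inequalities with (3.7) and let $\eta\to0$. ∎

## 4 Existence and asymptotics of modified Maxwell Steklov eigenvalues

Let $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$ be the $L^2$ scalar products on $\Omega$ and $\Gamma$, and set

$$\mathfrak a(u,v)=(\mu^{-1}\operatorname{curl}u,\operatorname{curl}v)-\omega^2(\epsilon u,v).$$

The operator $S=-\nabla_\Gamma\Delta_\Gamma^{-1}\operatorname{div}_\Gamma(\nu\times\cdot)$ maps $H(\operatorname{curl};\Omega)$ into the closed subspace $\mathcal G=\nabla_\Gamma H^1(\Gamma)$ of $L^2(\Gamma)^3$. It is determined by

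$$(Su,\nabla_\Gamma\phi)_\Gamma=-(\operatorname{curl}u,\nabla\Phi)\quad\text{for all }\Phi\in H^1(\Omega)\text{ with }\phi=\Phi|_\Gamma\in H^1(\Gamma).\tag{4.1}$$

The modified Maxwell Steklov problem asks for $\lambda\in\mathbb C$ and $0\ne u\in H(\operatorname{curl};\Omega)$ with

$$\mathfrak a(u,v)=\lambda(Su,Sv)_\Gamma\quad\text{for all }v\in H(\operatorname{curl};\Omega).\tag{4.2}$$

We call a coercive matrix function $m$ *sectorial* if all values $\xi^*m^{-1}\xi$ lie in one admissible sector.

**Assumption 4.1.** Let $\omega\in\mathbb R\setminus\{0\}$, let $\epsilon$ be coercive, and let $\mu$ be sectorial with sector $\Sigma$.

For real symmetric $\mu$ we can take $\Sigma=[0,\infty)$. We call the medium *passive* if $\mu,\epsilon$ are coercive with $\operatorname{Im}\xi^*\mu\xi\ge0$ and $\operatorname{Im}\xi^*\epsilon\xi\ge0$. In this case $\operatorname{Im}\mathfrak a(u,u)\le0$. Moreover both coefficients are then automatically sectorial, because for $|\xi|=1$ the numbers $\xi^*\mu^{-1}\xi$ and $\xi^*\epsilon^{-1}\xi$ have real part at least $c$ and imaginary part in $[-C,0]$.

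Define

$$
\begin{aligned}
\mathcal X&=\{u\in H(\operatorname{curl};\Omega):\mathfrak a(u,v)=0\text{ for all }v\in\ker S\},\qquad D=\mathcal X\cap\ker S,\\
D_0&=\{u\in\ker S:\mathfrak a(u,v)=0\text{ for all }v\in H(\operatorname{curl};\Omega)\}.
\end{aligned}
$$

The nonresonance condition [H3, Assumption 4.7] reads $D=\{0\}$.

Let $\mathcal B$ be the space of divergence free fields in $L^2(\Omega)^3$ with zero flux through each component of $\Gamma$. Its orthogonal complement consists of the gradients of $H^1$ functions with locally constant trace. All curls of fields in $H(\operatorname{curl};\Omega)$ lie in $\mathcal B$, and $\operatorname{curl}\colon H^1(\Omega)^3\to\mathcal B$ is onto [GR, Theorem I.3.4]. Let $\Pi\colon\mathcal B\to H^1(\Omega)^3$ be a bounded right inverse. By (4.1) we can write $Su=\hat S\operatorname{curl}u$ with a bounded operator $\hat S\colon\mathcal B\to\mathcal G$.

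**Lemma 4.2.** *Let $m$ be real, symmetric and coercive, and equip $\mathcal B$ with the scalar product $(m^{-1}\cdot,\cdot)$. Then $K_m=\hat S^*\hat S$ is compact and its positive eigenvalues satisfy $k_j\asymp j^{-1/2}$. If $m$ has boundary values, then $jk_j^2\to W(m)$.*

*Proof.* By (4.1) and the description of $\mathcal B^\perp$,

$$\|\hat S^*\nabla_\Gamma\phi\|^2=\sup_{0\neq B\in\mathcal B}\frac{|(B,\nabla\Phi)|^2}{(m^{-1}B,B)}=\operatorname{dist}_{L^2}\big(m^{1/2}\nabla\Phi,\,m^{1/2}\mathcal B^\perp\big)^2=\min_cq(\phi+c),$$

where $c$ runs through the locally constant functions on $\Gamma$. Consider the $\phi$ which are orthogonal to all such $c$, both in $L^2(\Gamma)$ and with respect to $q$. They form a subspace of finite codimension. On it the minimum equals $q(\phi)$, and $\nabla_\Gamma$ maps it injectively onto a subspace of finite codimension in $\mathcal G$. Hence the spectral subspace of $\hat S\hat S^*$ for $(1/r,\infty)$ has dimension $n_m(r)+O(1)$. The claims follow from Theorem 3.3. ∎

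As in [H3, Section 5] we now eliminate the curl free fields.

**Lemma 4.3.** *Let Assumption 4.1 hold. Then (4.2) has the same spectrum and multiplicities as a pencil $J-T-\lambda K$ on $\mathcal B$ which satisfies Assumption 2.3. The Jordan chains and the spaces $\mathcal X,D,D_0$ correspond to each other under $u\mapsto\operatorname{curl}u$. If $\mu$ has real symmetric boundary values, then the hypothesis of Theorem 2.4(2) holds with $W=W(\mu)$.*

*Proof.* Let $Z$ be the space of curl free fields in $L^2(\Omega)^3$. By the Lax–Milgram lemma there is an $L^2$-bounded projection $Q_\epsilon$ along $Z$ onto $\{u:\epsilon u\perp Z\}$. By Rellich's theorem $\Pi_\epsilon=Q_\epsilon\Pi\colon\mathcal B\to L^2(\Omega)^3$ is compact. The map $(B,z)\mapsto\Pi_\epsilon B+z$ is an isomorphism from $\mathcal B\times Z$ onto $H(\operatorname{curl};\Omega)$.

For $z\in Z$ we have $\mathfrak a(\Pi_\epsilon B,z)=0$ and $Sz=0$. So (4.2) is block triangular in these coordinates. Its block on $Z$ is given by $-\omega^2(\epsilon z,z')$, which is invertible and independent of $\lambda$. In particular all elements of $\mathcal X$ have $z=0$, and only the block on $\mathcal B$ matters.

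Let $m^{-1}$ be the symmetric part of the entrywise real part of $\mu^{-1}$. It is coercive. With the scalar product $\langle\cdot,\cdot\rangle=(m^{-1}\cdot,\cdot)$ the block on $\mathcal B$ is $J-T-\lambda K$, where

$$\langle JB,B'\rangle=(\mu^{-1}B,B'),\qquad\langle TB,B'\rangle=\omega^2(\epsilon\Pi_\epsilon B,\Pi_\epsilon B'),\qquad K=K_m .$$

By Lemma 4.2 these operators satisfy Assumption 2.3.

Now let $\mu$ have real symmetric boundary values. Then $\rho=|\mu^{-1}-m^{-1}|$ has boundary value zero. Define $\langle EB,B'\rangle=\tau(\rho^2B,B')$, with $\tau>0$ so small that $\tau\rho^2I\le m^{-1}/2$. Then $0\le E\le I/2$ and $\|(J-I)B\|^2\le C\langle EB,B\rangle$. Furthermore $(I-E)^{-1}K=K_{\tilde m}$ with $\tilde m^{-1}=m^{-1}-\tau\rho^2I$. Both $m$ and $\tilde m$ have the boundary values $\mu_\Gamma$, so Lemma 4.2 gives the last claim. ∎

We arrive at the main result.

**Theorem 4.4.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain and let Assumption 4.1 hold. Unless every $\lambda\in\mathbb C$ is an eigenvalue, the spectrum of (4.2) consists of infinitely many eigenvalues of finite algebraic multiplicity without accumulation point in $\mathbb C$, and the following holds for every $\delta>0$.*

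1. *We have $N(r)\asymp r^2$, and only $o(r^2)$ of these eigenvalues lie outside $\Sigma_\delta$.*
2. *If $\mu$ has real symmetric boundary values, then $N(r)\sim W(\mu)r^2$ with $W$ from (3.2), and only $o(r^2)$ of these eigenvalues satisfy $|\arg\lambda|\ge\delta$.*

*Suppose in addition that the medium is passive or that $D=\{0\}$. Then $D_0\subset D$ are finite dimensional, and the exceptional case occurs if and only if $D_0\ne\{0\}$. Problem (4.2) is well defined on $H(\operatorname{curl};\Omega)/D_0$. There it always has all the properties above, and moreover:*

3. *Only finitely many eigenvalues lie outside $\Sigma_\delta$, and the generalized eigenfunctions together with $D$ span a dense subspace of $\mathcal X$.*

*Proof.* The pencil of Lemma 4.3 is Fredholm of index zero. If some $\lambda$ is not an eigenvalue, it is therefore invertible on a nonempty open set, and Theorem 2.4 gives the first part.

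Under the additional hypothesis Theorem 2.5 applies. A nonzero element of $D_0$ is an eigenfunction for every $\lambda$. By (2.6), both forms in (4.2) vanish if either argument lies in $D_0$. Hence they descend to the quotient, which corresponds to the restriction of the pencil to $D_0^\perp$. By Theorem 2.5 this restriction is invertible somewhere and has property 3. Compression to $D_0^\perp$ preserves Assumption 2.3 and the hypothesis of Theorem 2.4(2), because $D_0$ is finite dimensional. So Theorem 2.4 applies to the restriction as well. ∎

For real symmetric $\mu$ and $D=\{0\}$ we recover the conclusion of [H3, Theorem 4.8], now without conditions on the regularity or normality of $\epsilon$, or on the smoothness or topology of $\Omega$. If $\mu=I$ near $\Gamma$, for instance when $\Omega$ encloses the object under investigation, the Weyl law reads $N(r)\sim|\Gamma|r^2/(4\pi)$.

**Remark 4.5 (Occurrence of the exceptional case).** For fixed $\mu,\epsilon$ the operator $T$ is $\omega^2$ times a fixed compact operator. Hence $J-T$ is invertible, and the exceptional case is excluded, outside a discrete set of frequencies. It cannot be excluded altogether. Let $\Omega$ be the unit ball, $\mu=\epsilon=I$, and let $\omega$ be a positive zero of the spherical Bessel function $j_l$, $l\ge1$. With a spherical harmonic $Y_l$ of degree $l$, the field $H=j_l(\omega|x|)\,x\times\nabla Y_l(x/|x|)$ solves $\operatorname{curl}\operatorname{curl}H=\omega^2H$ and vanishes on $\Gamma$. Hence $0\ne\operatorname{curl}H\in D_0$.

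**Remark 4.6 (The nonresonance condition is not necessary).** Let $\Omega=(0,\pi)^3$ and $\mu=\epsilon=I$. The spectral theorem on $\ker K$ shows that $D\ne\{0\}$ for infinitely many $\omega$. However, $D_0=\{0\}$ for every $\omega\ne0$. Indeed, for $u\in D_0$ the field $H=\operatorname{curl}u$ is a mode of the perfectly conducting cube which also satisfies $\nu\cdot H=0$. Its first component is a finite combination of the functions $\cos(k_1x_1)\sin(k_2x_2)\sin(k_3x_3)$ with $k\in\mathbb N_0^3$ and $|k|=|\omega|$. Since $(k_2,k_3)$ determines $k_1$, the condition at $x_1=0$ forces $H_1=0$. Likewise $H_2=H_3=0$, and so $u=\omega^{-2}\operatorname{curl}H=0$. Thus all conclusions of Theorem 4.4 hold at every nonzero frequency, including the resonant ones.

**Remark 4.7 (The scalar problem).** The scalar Steklov problem of [H3, Section 3] has the form $I-T-\lambda K$ on $H^1(\Omega)$ with compact $T$. The Weyl law for the Laplacian [R] and the min-max principle give $k_j\asymp j^{-1/2}$. By Theorem 2.4 we have $N(r)\asymp r^2$ unless every $\lambda$ is an eigenvalue, whether or not the Dirichlet problem is uniquely solvable. As far as the existence of eigenvalues is concerned, this answers the question in [H3, Remark 3.5].

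## 5 Existence and asymptotics of unmodified Maxwell Steklov eigenvalues

Let $\gamma u=\nu\times u$ on $\Gamma$, and let $H_{\rm imp}=\{u\in H(\operatorname{curl};\Omega):\gamma u\in L^2(\Gamma)^3\}$ with the graph norm. With the sign convention of [H1], the unmodified problem asks for $\lambda\in\mathbb C$ and $0\ne u\in H_{\rm imp}$ with

$$\mathfrak a(u,v)=\lambda(\gamma u,\gamma v)_\Gamma\quad\text{for all }v\in H_{\rm imp}.\tag{5.1}$$

Fields which are smooth on $\overline\Omega$ are dense in $H_{\rm imp}$ [BBCD]. Therefore

$$(u,\operatorname{curl}v)-(\operatorname{curl}u,v)=(u_T,\gamma v)_\Gamma\quad\text{for all }u,v\in H_{\rm imp}.\tag{5.2}$$

If $\Phi\in H^1(\Omega)$ has its trace $\phi$ in $H^1(\Gamma)$, then $\gamma\nabla\Phi=\nu\times\nabla_\Gamma\phi$, see [BCS]. By (5.2) the spaces $\mathcal G$ and $\mathcal R=\nu\times\mathcal G$ are orthogonal, and $Su=-P_{\mathcal G}\gamma u$ on $H_{\rm imp}$. Here $P_{\mathcal G}$ is the orthogonal projection onto $\mathcal G$.

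Let $\mathcal F$ be the orthogonal complement of $\mathcal G\oplus\mathcal R$ in the space of tangential $L^2$ fields. In a chart each element of $\mathcal F$ is the surface gradient of a solution of $\operatorname{div}(g\nabla p)=0$, with $g$ as in Section 3. Caccioppoli's inequality and Rellich's theorem show that the unit ball of $\mathcal F$ is compact. Hence $\dim\mathcal F<\infty$.

Let $N_0(r)$ count the eigenvalues with $1/r\le|\lambda|\le1$, with algebraic multiplicity.

**Theorem 5.1.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $\omega\in\mathbb R\setminus\{0\}$, and let $\mu,\epsilon$ be coercive. Suppose that some $\lambda\ne0$ is not an eigenvalue of (5.1).*

1. *If $\mu$ is sectorial, then $N(r)\asymp r^2$. If in addition $\mu$ has real symmetric boundary values, then $N(r)\sim W(\mu)r^2$.*
2. *If $\epsilon$ is sectorial, then $N_0(r)\asymp r^2$. If in addition $\epsilon$ has real symmetric boundary values, then $N_0(r)\sim\omega^4W(\epsilon)r^2$.*

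*In particular, consider a passive medium for which $\operatorname{curl}\mu^{-1}\operatorname{curl}u=\omega^2\epsilon u$ has no nontrivial solution with $\gamma u=\gamma(\mu^{-1}\operatorname{curl}u)=0$. Then (5.1) has a sequence of eigenvalues tending to infinity and a sequence of nonzero eigenvalues tending to zero.*

*Proof.* *Step 1: coordinates.* Let $Z_0=\{z\in Z:\gamma z=0\}$, and let $Q_0$ be the $L^2$-bounded projection along $Z_0$ onto $\{u:\epsilon u\perp Z_0\}$. As in Lemma 4.3 it suffices to consider (5.1) on $X=Q_0H_{\rm imp}$. Define

$$\Theta\colon X\to\mathcal B\times\mathcal R,\qquad\Theta u=(\operatorname{curl}u,\,P_{\mathcal R}\gamma u).$$

The trace $\gamma$ maps $\ker\Theta$ injectively into $\mathcal F$, so $\ker\Theta$ is finite dimensional.

Given $(B,f)\in\mathcal B\times\mathcal R$, let $\phi\in H^1(\Gamma)$ solve $\nu\times\nabla_\Gamma\phi=f-P_{\mathcal R}\gamma\Pi B$, with mean zero on each component of $\Gamma$. Let $\Phi$ be its harmonic extension. Then $(B,f)\mapsto Q_0(\Pi B+\nabla\Phi)$ is a bounded right inverse of $\Theta$. It is compact as a map into $L^2(\Omega)^3$, because $H^1(\Omega)\subset L^2(\Omega)$ and $H^1(\Gamma)\subset H^{1/2}(\Gamma)$ are compact embeddings. We use it to identify $X$ with the orthogonal sum $\mathcal B\oplus\mathcal R\oplus\ker\Theta$. In particular $X$ embeds compactly into $L^2(\Omega)^3$.

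*Step 2: large eigenvalues.* Let $J,K$ be as in Lemma 4.3, and let $P$ be the projection onto the second summand. Splitting $\gamma u$ along $\mathcal G\oplus\mathcal R\oplus\mathcal F$, we see that (5.1) is represented by

$$\operatorname{diag}(J,0,0)-T'-\lambda(K'+P),\qquad K'=\operatorname{diag}(K,0,0)+K_{\mathcal F}.$$

Here $T'$ is compact, and $K_{\mathcal F}$ represents the form $(P_{\mathcal F}\gamma u,P_{\mathcal F}\gamma v)_\Gamma$. The operator $K_{\mathcal F}$ is nonnegative, has finite rank, and vanishes on the second summand. Multiplication from the left by the invertible operator $I-P-\lambda^{-1}P$ gives

$$\operatorname{diag}(J,I,0)-(I-P)T'+\lambda^{-1}PT'-\lambda K' .$$

For all coercive $\mu,\epsilon$ and $\lambda\neq0$ this operator is Fredholm of index zero. If $\mu$ is sectorial, it satisfies Assumption 2.3 with leading term $\operatorname{diag}(J,I,I)$, since $\ker\Theta$ is finite dimensional. The term $K_{\mathcal F}$ does not affect eigenvalue asymptotics. Theorem 2.4, with $\operatorname{diag}(E,0,0)$ in its second part, proves the first claim.

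*Step 3: small eigenvalues.* Let $\lambda\ne0$. Testing with smooth fields and using (5.2), we see that $u$ solves (5.1) if and only if there is $H\in H_{\rm imp}$ with

$$\operatorname{curl}u=\mu H,\qquad\operatorname{curl}H=\omega^2\epsilon u,\qquad H_T=\lambda\gamma u .$$

The last condition is equivalent to $\gamma H=-\lambda u_T$. Hence $(u,H)$ solves this system if and only if $(H,\omega^2u)$ solves the system with $\mu$ and $\epsilon$ exchanged and $\lambda$ replaced by $-\omega^2/\lambda$.

These equivalences also hold for Taylor polynomials modulo $(\lambda-\lambda_0)^l$ with $\lambda_0\ne0$, and $\lambda\mapsto-\omega^2/\lambda$ is biholomorphic. By (2.1) the algebraic multiplicities agree. So $N_0(r)$ differs by $O(1)$ from the value $N(\omega^2r)$ of the exchanged problem, and the second claim follows from the first.

Finally let the medium be passive, so that $\mu$ and $\epsilon$ are both sectorial. If $u$ solves (5.1) with $\operatorname{Im}\lambda>0$, then $\operatorname{Im}\mathfrak a(u,u)\le0$ forces $\gamma u=0$, and hence $\gamma H=0$. By hypothesis $u=0$. So such $\lambda$ are not eigenvalues, and both claims apply. ∎
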